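\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CA}{\mathcal A}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Fix}{\operatorname{Fix}_\lambda^{\mathrm{trn}}}

\begin{document}

\title[A short proof of Shelukhin's conjecture]
{Self-similar cut-offs, approximate Floer complexes and a short proof of Shelukhin's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Shelukhin's conjecture, the main theorem of Oh's paper \cite{oh}. On any closed contact manifold $(M,\lambda)$, the time-one map of a contact Hamiltonian $H$ has a translated point as soon as
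$$
\|H\|\le T(M,\lambda),
$$
and it has at least $\dim H^*(M;\Z_2)$ of them if the inequality is strict and $H$ is nondegenerate. The proof uses ordinary Hamiltonian Floer theory in the symplectization. We cut off the lift of $H$ at a level $c$ and lower $c$ in small steps. Floer theory is then available up to energy about $c\,T(M,\lambda)$, while the remaining deformation has size about $c\|H\|$. An elementary lemma on filtered complexes connects the steps.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $(M,\xi)$ is a closed cooriented contact manifold, $\lambda$ is a contact form for $\xi$, and $\phi^t$ is the flow of the Reeb vector field $R_\lambda$. The conformal exponent $g_\psi$ of a coorientation preserving contactomorphism $\psi$ is defined by $\psi^*\lambda=e^{g_\psi}\lambda$.

\begin{defn}[Sandon \cite{sandon}, Shelukhin \cite{shelukhin}]\label{defn:translated}
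We call $(x,\eta)\in M\times\R$ a \emph{translated pair} of $\psi$ if
$$
g_\psi(x)=0,\qquad \psi(x)=\phi^\eta(x).
$$
In this case $x$ is a \emph{translated point} with \emph{time-shift} $\eta$, and $\Fix(\psi)$ is the set of all such $x$. The pair is \emph{nondegenerate} if
$$
\ker\big(d_x(\phi^{-\eta}\psi)-1\big)\cap\ker d_xg_\psi=0.
$$
A contact Hamiltonian $H$ is \emph{nondegenerate} if all translated pairs of its time-one map $\psi_H^1$ are.
\end{defn}

\subsection{Statement of the theorem}

Let $T=T(M,\lambda)\in(0,\infty]$ be the infimum of the periods of closed Reeb orbits. For $H:[0,1]\times M\to\R$ put
$$
\|H\|=\int_0^1(\max H_t-\min H_t)\,dt.
$$
The following statement is \cite[Conjecture 31]{shelukhin}, in the form in which it appears as the main theorem of \cite{oh}.

\begin{thm}[Shelukhin's conjecture]\label{thm:main}
Let $H$ be a contact Hamiltonian on $(M,\lambda)$ and let $\psi=\psi_H^1$.
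\begin{enumerate}
\item If $\|H\|\le T(M,\lambda)$, then $\Fix(\psi)\neq\emptyset$.
\item If $\|H\|<T(M,\lambda)$ and $H$ is nondegenerate, then
$$
\#\Fix(\psi)\ge\dim H^*(M;\Z_2).
$$
\end{enumerate}
\end{thm}

\begin{rem}
No filling of $M$ and no nondegeneracy of $\lambda$ is assumed, and (2) counts distinct points of $M$. Cant and Hedicke \cite{cant-hedicke} showed that the constant cannot be improved on the standard sphere. They also explain a factor of two in the conventions of \cite{shelukhin}.
\end{rem}

Shelukhin \cite{shelukhin} proved the conjecture for exactly fillable $M$, building on the Rabinowitz Floer theory of \cite{albers-frauenfelder,albers-merry}. Other approaches in the presence of a filling are in \cite{cant:barcode,duz}. Without a filling, Albers, Fuchs and Merry \cite{afm} treated contact forms with no contractible closed Reeb orbit; see also \cite{albers-hein}. For a general contact form their estimates involve the conformal exponents of the isotopy, which $\|H\|$ does not control. The only earlier treatment of the general case that we know of is Oh's \cite{oh}.

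\subsection{Self-similar cut-offs}

After composing with a Reeb flow we may assume that $H\ge0$ and that $\int\max H_t\,dt$ is close to $\|H\|$. The isotopy lifts to the flow of $rH$ on the symplectization $(0,\infty)\times M$. We replace $rH$ by
$$
K^c=\chi(r/c)\,rH,\qquad 0<c\le 1,
$$
where $\chi$ vanishes on $(0,1]$ and equals $1$ near infinity. The flow of $K^1$ fixes $\{r\le1\}$ pointwise. For small $c$, the flow of $K^c$ agrees with the lifted isotopy on points near $\{r=1\}$, and so it detects translated points. We choose $\chi$ so that $|\del_cK^c_t|\le(1+\eps)\max H_t$. At stage $c$ we then have two estimates, each up to a factor close to $1$:
\begin{itemize}
\item Floer cylinders of energy less than $cT$ cannot escape to $r=0$;
\item the rest of the deformation has Hofer length at most $c\|H\|$.
\end{itemize}
The hypothesis $\|H\|<T$ says that the second quantity stays below the first at every stage. The conformal exponents only determine how small the last value of $c$ must be.

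\subsection{Approximate complexes}

The total length of the deformation may be far larger than the final threshold $cT$, so we cannot use a single continuation map. We use many short ones instead. Each satisfies the usual identities only below the threshold of its own stage. Proposition \ref{prop:algebra} shows that a true chain complex can be carried along such a sequence, by adding one mapping cone at each step. The initial complex computes $H_*(M;\Z_2)$, and both parts of Theorem \ref{thm:main} follow.

\subsection{Discussion and comparison with other approaches}

The argument of \cite{oh} passes to the Legendrian graph of $\psi$ in the noncompact contact product $M\times M\times\R$. It requires an anti-contact involution, a tameness property of the product, and the elliptic, Fredholm, transversality, compactness and gluing theory of contact instantons from several companion papers. We use none of this. Nor do we use Rabinowitz Floer homology, holomorphic buildings or bifurcation analysis. Apart from elliptic regularity and the usual rescaling argument, we quote three classical results, stated in Appendix \ref{sec:recollection}: the basic Floer theory of cylinders lying in a compact set, Po\'zniak's Morse--Bott computation, and Hofer's theorem on finite energy planes.

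Several of the ideas come from earlier work. Floer theory below an energy threshold is due to Chekanov \cite{chekanov}. The closest precedent for our strategy is the work of Dimitroglou Rizell and Sullivan \cite{drs1,drs2}. They remove the conformal factor from estimates for Legendrian Reeb chords by following an isotopy in small steps inside a limited action window. Shelukhin \cite{shelukhin} removes it from the Hofer norm of the lift by a different cut-off, based on a trick of Usher. Translated points appear as periodic orbits of a lift composed with a radial Hamiltonian in \cite{merry-uljarevic}. Proposition \ref{prop:C0} is a Hamiltonian version of the compactness theorem of \cite{afm}, and we prove it by the method of \cite{hofer}. The algebra uses the classical mapping cylinder and the lifting of idempotents. To our knowledge, the use of the family $K^c$ and Proposition \ref{prop:algebra} are new.

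\bigskip
\noindent{\bf Conventions and notation:}
\begin{itemize}
\item (Contact Hamiltonian) A contact vector field $X$ has Hamiltonian $\lambda(X)$. The opposite sign, used in \cite{oh}, gives the same $\|H\|$.
\item (Symplectization) $W=(0,\infty)\times M$, with coordinates $r$ and $a=\log r$ on the first factor, and $\theta=r\lambda$, $\omega=d\theta$.
\item (Hamiltonian vector field) $\omega(X_G,\cdot)=-dG$. Thus $X_r=R_\lambda$ and $\theta(X_G)=r\del_rG$.
\item (Orbits and action) An \emph{orbit} of $G:S^1\times W\to\R$ is a $1$-periodic orbit $\gamma$, contractible or not. Its action is $\CA_G(\gamma)=\int_0^1G_t(\gamma)\,dt-\int\gamma^*\theta$.
\item (Cylindrical structure) $J_\lambda$ is a fixed $\omega$-compatible almost complex structure, invariant under translation of $a$, with $J_\lambda\del_a=R_\lambda$ and $J_\lambda\xi=\xi$. The \emph{cylindrical metric} is $r^{-1}\omega(\cdot,J_\lambda\cdot)$.
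\item (Coefficients) All complexes are ungraded and defined over $\Z_2$.
\end{itemize}

\section{Basic Hamiltonian calculus and a reduction}

\subsection{Lifts and primitives}

The time-one map of $rH$ on $W$ is the lift
$$
\widetilde\psi(r,x)=\big(re^{-g_\psi(x)},\psi(x)\big)
$$
of $\psi=\psi_H^1$. Now let $K$ be a Hamiltonian on $W$ which vanishes for small $r$ and has a complete flow $\Psi^t$, and put $\Psi=\Psi^1$. By Cartan's formula,
\begin{equation}\label{eq:S}
S_\Psi=\int_0^1(r\del_rK_t-K_t)\circ\Psi^t\,dt
\end{equation}
is a primitive of $\Psi^*\theta-\theta$. It is the only primitive vanishing for small $r$. Hence it depends only on $\Psi$, and
\begin{equation}\label{eq:cocycle}
S_{\Psi\Psi'}=S_\Psi\circ\Psi'+S_{\Psi'}.
\end{equation}

\subsection{Reduction to nonnegative Hamiltonians}

We will prove the following form of the theorem.

\begin{thm}\label{thm:reduced}
Let $H\ge0$ be supported in $(0,\frac12)\times M$, and let $\eps\in(0,1)$, $\ell$ and $L$ satisfy
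\begin{equation}\label{eq:constants}
(1+\eps)\int_0^1\max H_t\,dt<\ell<(1-\eps)L,\qquad L+\eps<T.
\end{equation}
If all translated pairs $(x,\eta)$ of $\psi_H^1$ with $-\eps<\eta<L$ are nondegenerate, then there are at least $\dim H_*(M;\Z_2)$ such pairs.
\end{thm}

In particular at least one such pair always exists, since otherwise the nondegeneracy hypothesis would hold vacuously.

\begin{proof}[Proof of Theorem \ref{thm:main} from Theorem \ref{thm:reduced}]
Suppose first that $\|H\|<T$. Choose a smooth function $\mu$ on $[0,1]$ with
$$
\mu(0)=0,\qquad \mu'(t)\le\min H_t,\qquad \int_0^1\max H_t\,dt-\mu(1)<T.
$$
The isotopy $\phi^{-\mu(t)}\psi_H^t$ is generated by $H'_t=H_t\circ\phi^{\mu(t)}-\mu'(t)\ge0$, and $\int\max H'_t\,dt<T$. These two inequalities persist when we reparametrize time so that $H'$ is supported in $(0,\frac12)\times M$. Then \eqref{eq:constants} holds for $H'$ and suitable $\eps,\ell,L$.

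The translated pairs $(x,\eta)$ of $\phi^{-\mu(1)}\psi$ correspond to the translated pairs $(x,\eta+\mu(1))$ of $\psi$, and nondegeneracy is preserved. Two different time-shifts of one point differ by the period of a closed Reeb orbit. Since $L+\eps<T$, the pairs given by Theorem \ref{thm:reduced} have distinct underlying points. This proves (2). It also proves (1) when $\|H\|<T$, with a time-shift within $2T$ of $\int\max H_t\,dt$.

If $\|H\|=T$, then $T$ is finite. Apply the previous case to $\tau H$ and let $\tau\uparrow1$. The maps $\psi_{\tau H}^1$ converge to $\psi$ in $C^1$ and have translated pairs with bounded time-shifts. A subsequence of these pairs converges to a translated pair of $\psi$.
\end{proof}

From now on $H,\eps,\ell,L$ are as in Theorem \ref{thm:reduced}, and $\psi=\psi_H^1$.

\part{Hamiltonian geometry of the cut-offs}

\section{A family of Hamiltonians on the symplectization}\label{sec:family}

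\subsection{Definition of the family}

Since $\int_1^\infty(1+\eps)y^{-2}dy>1$, there is a smooth function $\chi:(0,\infty)\to[0,1]$ with
$$
\chi=0\text{ on }(0,1],\qquad \chi=1\text{ near }\infty,\qquad 0\le y^2\chi'(y)\le1+\eps.
$$
For $0<c\le1$ put $K_t^c=\chi(r/c)\,rH_t$. Its flow $\Psi_c^t$ is complete and fixes $\{r\le c\}$ pointwise. We write $\Psi_c=\Psi_c^1$. Differentiation gives the basic estimate
\begin{equation}\label{eq:key}
-\del_cK_t^c=\frac{r\del_rK_t^c-K_t^c}{c}=\Big(\frac rc\Big)^2\chi'\Big(\frac rc\Big)H_t\in\big[0,(1+\eps)\max H_t\big].
\end{equation}
By \eqref{eq:S} and \eqref{eq:constants} it implies
\begin{equation}\label{eq:Sbound}
0\le S_{\Psi_c}\le c\ell,\qquad S_{\Psi_c}=0\ \text{ on }\{r\le c\}.
\end{equation}

Fix a smooth function $h:(0,\infty)\to\R$ with
$$
h(r)=\eps r\text{ on }(0,1-\eps],\qquad h''<0\text{ on }(1-\eps,1),\qquad h'=-L\text{ on }[1,\infty).
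$$
Its only critical point is a maximum $r_*\in(1-\eps,1)$. Put $m=h(r_*)>0$. Since $h'\ge-L$, we have $h(1)\ge m-\eps L$. Fix also a smooth function $\beta$ on $S^1=\R/\Z$, supported in $(\frac12,1)$, with $\int\beta=1$. Define
\begin{equation}\label{eq:G}
G_t^c=(K_t^c-K_t^1)\circ\Psi_1^t+\beta(t)h(r)+c\ell.
\end{equation}
The first term generates $(\Psi_1^t)^{-1}\Psi_c^t$, and it acts before the second. So the time-one map of $G^c$ is $\Phi\Theta_c$, where
$$
\Theta_c=\Psi_1^{-1}\Psi_c,\qquad \Phi(r,x)=\big(r,\phi^{h'(r)}(x)\big).
$$

\begin{defn}\label{defn:admissible}
Let $0<b\le1-\eps$. A Hamiltonian $G$ is \emph{$b$-admissible} if $G-\beta h$ is constant outside a compact subset of $S^1\times\{r>b\}$. A pair $(G,J)$ is $b$-admissible if moreover $J=\{J_t\}$ is $\omega$-compatible and equals $J_\lambda$ outside such a set.
\end{defn}

If the compact set lies below the level $r_+\ge1$, then all orbits of $G$ lie in $\{b<r<r_+\}$. Indeed, on the complement the flow preserves $r$, and the time-one map is $\phi^\eps$ or $\phi^{-L}$. These maps have no fixed points because $0<\eps,L<T$.

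\begin{lem}\label{lem:family}
The Hamiltonians $G^c$ have the following properties.
\begin{enumerate}
\item $G^c$ is $(1-\eps)c$-admissible.
\item If $c'<c$, then
$$
\int_0^1\max(G_t^{c'}-G_t^c)\,dt<0,\qquad \int_0^1\min(G_t^{c'}-G_t^c)\,dt\ge-(c-c')\ell.
$$
\item The orbits of $G^1$ are the constant loops in $\{r_*\}\times M$. They form a Morse--Bott manifold and have action $m+\ell$.
\end{enumerate}
\end{lem}

\begin{proof}
The function $K^c-K^1$ has compact support in $\{r\ge c\}$, and $\Psi_1^t$ preserves this region. This gives (1). For (2), integrate \eqref{eq:key} from $c'$ to $c$ and use \eqref{eq:constants}. Finally $G^1=\beta h+\ell$ has time-one map $\Phi$. As $|h'|<T$, its fixed points are the points where $h'=0$. At such a point $(d\Phi-1)(\dot r,\dot x)=(0,h''(r_*)\dot rR_\lambda)$, which vanishes exactly when $\dot r=0$.
\end{proof}

\subsection{Orbits and translated points}

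\begin{prop}\label{prop:orbits}
For all sufficiently small $c$, there is an injection from the set of orbits of $G^c$ with action in
$$
\big(c\ell,\ m+(1-\eps)L\big)
$$
to the set of translated pairs $(x,\eta)$ of $\psi$ with $-\eps<\eta<L$. An orbit whose pair is nondegenerate is itself nondegenerate.
\end{prop}

\begin{proof}
The trajectories of $rH$ starting in $\{1-\eps\le r\le1\}$ fill a compact set. For small $c$ we have $K^c=rH$ near this set, and so $\Psi_c=\widetilde\psi$ on $\{1-\eps\le r\le1\}$.

Let $z=(r,x)$ be a fixed point of $\Phi\Theta_c$. Then $\Theta_c(z)$ also lies at level $r$. By \eqref{eq:cocycle} we have $S_{\Theta_c}=S_{\Psi_c}-S_{\Psi_1}\circ\Theta_c$. Hence the orbit starting at $z$ has action
$$
\big(h(r)-rh'(r)\big)+S_{\Psi_1}(\Theta_c(z))+\big(c\ell-S_{\Psi_c}(z)\big).
$$
We apply \eqref{eq:Sbound}. If $r\le1-\eps$, the first two terms vanish and the action is at most $c\ell$. If $r\ge1$, the last two terms are nonnegative and the action is at least $h(1)+L\ge m+(1-\eps)L$.

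So an orbit with action in the given interval has $1-\eps<r<1$. Then $\Theta_c$ maps a neighborhood of $z$ into $\{r<1\}$, where $\Psi_1$ is the identity. It follows that $\Theta_c=\Psi_1\Theta_c=\Psi_c=\widetilde\psi$ near $z$. The equation $\Phi\widetilde\psi(z)=z$ says that $(x,\eta)$ is a translated pair, where $\eta=-h'(r)\in(-\eps,L)$. The pair determines $z$, since $h''<0$ on $(1-\eps,1)$.

A vector $(\dot r,\dot x)$ is fixed by $d_z(\Phi\widetilde\psi)$ if and only if
$$
dg_\psi(\dot x)=0,\qquad d(\phi^{-\eta}\psi)\dot x+h''(r)\dot rR_\lambda=\dot x.
$$
The map $d_x(\phi^{-\eta}\psi)$ preserves $\lambda_x$. Applying $\lambda$ to the second equation therefore gives $\dot r=0$. If the pair is nondegenerate, then $\dot x=0$ as well.
\end{proof}

\part{Floer theory below a threshold and proof of the theorem}

\section{Approximate complexes}\label{sec:algebra}

A \emph{filtered space} is a finite-dimensional $\Z_2$-vector space with a basis, each basis element $x$ having an action $\CA(x)\in\R$. A direct sum carries the union of the bases. For a linear map $B$ between filtered spaces let
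$$
v(B)=\min\{\CA(x)-\CA(y)\mid\langle Bx,y\rangle\ne0\},\qquad v(0)=\infty,
$$
where $x,y$ run over basis elements. Then $v(BB')\ge v(B)+v(B')$ and $v(B+B')\ge\min\{v(B),v(B')\}$. An endomorphism with $v>0$ is nilpotent. We write $B\equiv_qB'$ if $v(B+B')\ge q$.

\begin{defn}\label{defn:equivalence}
Let $\delta>0$, and let $C,C'$ be filtered spaces with endomorphisms $\del,\del'$. A \emph{$(\delta,\hbar)$-equivalence} from $(C,\del)$ to $(C',\del')$ consists of maps $f:C\to C'$, $f':C'\to C$, $k:C\to C$ and $k':C'\to C'$ such that
$$
v(\del),\,v(\del'),\,v(f)\ge0,\qquad v(f'),\,v(k),\,v(k')\ge-\delta,
$$
and
\begin{equation}\label{eq:identities}
\begin{aligned}
\del^2&\equiv_\hbar0,&\quad f\del&\equiv_\hbar\del'f,&\quad f'f+1&\equiv_\hbar\del k+k\del,\\
(\del')^2&\equiv_\hbar0,& f'\del'&\equiv_\hbar\del f',& ff'+1&\equiv_\hbar\del'k'+k'\del'.
\end{aligned}
\end{equation}
\end{defn}

\begin{prop}\label{prop:algebra}
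Let $(C_j,\del_j)$, $0\le j\le N$, be filtered spaces with endomorphisms. Suppose that
\begin{enumerate}
\item $\del_0^2=0$, and all actions in $C_0$ lie in $[\alpha_-,\alpha_+]$;
\item for $1\le j\le N$ there is a $\big(\delta,(N-j+9)\delta\big)$-equivalence from $(C_{j-1},\del_{j-1})$ to $(C_j,\del_j)$.
\end{enumerate}
Then at least $\dim H(C_0,\del_0)$ basis elements of $C_N$ have action in $[\alpha_--N\delta,\alpha_+]$.
\end{prop}

We begin by correcting the mapping cone of an equivalence to a true complex.

\begin{lem}\label{lem:cone}
Given a $(\delta,\hbar)$-equivalence with $\hbar>4\delta$, let $d=\left(\begin{smallmatrix}\del&0\\ f&\del'\end{smallmatrix}\right)$ act on $C\oplus C'$. There is an endomorphism $\bar d$ with $\bar d^{\,2}=0$ and $\bar d\equiv_{\hbar-6\delta}d$.
\end{lem}

\begin{proof}
Put
$$
\sigma=\begin{pmatrix}k&f'\\0&k'\end{pmatrix},\qquad U=\begin{pmatrix}1&0\\ fk+k'f&1\end{pmatrix}.
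$$
Then $v(\sigma),v(U)\ge-\delta$ and $U^2=1$. By \eqref{eq:identities} we have $d^2\equiv_\hbar0$ and $d\sigma+\sigma d\equiv_\hbar U$. Hence $dU\equiv_{\hbar-\delta}d\sigma d\equiv_{\hbar-\delta}Ud$. The map $e=d\sigma U$ has $v(e)\ge-2\delta$ and satisfies
$$
ed\equiv_{\hbar-2\delta}d\sigma dU\equiv_{\hbar-2\delta}d,\qquad de\equiv_{\hbar-2\delta}0,\qquad e^2=(ed)\sigma U\equiv_{\hbar-4\delta}e.
$$
In particular $n=e^2+e$ is nilpotent. In characteristic two, $e^{2^i}=e+n+n^2+n^4+\dots+n^{2^{i-1}}$. So for large $i$ the map $\bar e=e^{2^i}$ is idempotent, and $\bar e\equiv_{\hbar-4\delta}e$. Put $\bar d=\bar e\,d\,(1+\bar e)$. Its square vanishes because $(1+\bar e)\bar e=0$. Finally $\bar ed\equiv_{\hbar-4\delta}d$ and $\bar ed\bar e\equiv_{\hbar-6\delta}0$.
\end{proof}

Call $(A,d_A)$ \emph{trivial} if $A=X\oplus X$ for a filtered space $X$ and $d_A(x,y)=(y,0)$. For $q>0$, a \emph{model of order $q$} for $(C,\del)$ is a space $V=A\oplus C$, with $(A,d_A)$ trivial, together with an endomorphism $D$ such that
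$$
D^2=0,\qquad D\equiv_qd_A\oplus\del.
$$
The point of the next lemma is that the order drops by only $\delta$.

\begin{lem}\label{lem:step}
Let $q>0$. Suppose that $(C,\del)$ has a model $(V,D)$ of order $q+\delta$, and that there is a $(\delta,q+8\delta)$-equivalence from $(C,\del)$ to $(C',\del')$. Then $(C',\del')$ has a model $(V',D')$ of order $q$, with chain maps $i:V\to V'$ and $p:V'\to V$ such that
$$
pi=1,\qquad v(i)\ge0,\qquad v(p)\ge-\delta.
$$
\end{lem}

\begin{proof}
Let $V'=V\oplus(C\oplus C')=A\oplus C\oplus C\oplus C'$, with the inclusion $i_0$ of $V$ and the projection $p_0$ onto $V$. Define two involutions of $V'$ by
\begin{align*}
P(w,x,y,z)&=(w,\ x+ky+f'z,\ y,\ z),\\
Q(w,x,y,z)&=(w,\ x,\ y+\del x,\ z+fx).
\end{align*}
They satisfy $v(P)\ge-\delta$, $v(Q)\ge0$ and $Pi_0=i_0$. With $\bar d$ from Lemma \ref{lem:cone}, set
$$
D'=QP(D\oplus\bar d)PQ,\qquad i=QPi_0=Qi_0,\qquad p=p_0PQ.
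$$
Then $(D')^2=0$, and $i,p$ are chain maps with the stated properties.

It remains to compute $D'$ to order $q$. Write
$$
D\oplus\bar d=(d_A\oplus\del\oplus d)+(B\oplus0)+(0\oplus B'),\qquad v(B)\ge q+\delta,\quad v(B')\ge q+2\delta.
$$
We have $P(0\oplus B')P\equiv_q0$. Since $P$ is the identity on $V$, we also have $P(B\oplus0)P=(B\oplus0)P\equiv_q0$. The second component of $P(d_A\oplus\del\oplus d)P(w,x,y,z)$ is
$$
\del x+(\del k+k\del+f'f)y+(\del f'+f'\del')z.
$$
By \eqref{eq:identities}, $P(D\oplus\bar d)P$ therefore agrees to order $q$ with
$$
(w,x,y,z)\mapsto(d_Aw,\ \del x+y,\ \del y,\ fy+\del'z).
$$
The conjugate of this map by $Q$ is
$$
(w,x,y,z)\mapsto\big(d_Aw,\ y,\ \del^2x,\ \del'z+(f\del+\del'f)x\big).
$$
Thus $D'\equiv_qd_{A'}\oplus\del'$, where $A'=A\oplus C\oplus C$ carries the trivial differential $(w,x,y)\mapsto(d_Aw,y,0)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:algebra}]
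The complex $(C_0,\del_0)$ is a model for itself of every order. By Lemma \ref{lem:step} and induction, $(C_j,\del_j)$ has a model of order $(N-j+1)\delta$. At the end we obtain a model $(V,D)$ of order $\delta$ for $(C_N,\del_N)$, and chain maps
$$
C_0\xrightarrow{\ i\ }V\xrightarrow{\ p\ }C_0,\qquad pi=1,\quad v(i)\ge0,\quad v(p)\ge-N\delta.
$$
Since $v(D)\ge0$, the basis elements with action in an interval $I$ span a subquotient complex $V^I$. Take $I=[\alpha_--N\delta,\alpha_+]$. The image of $i$ involves only actions $\le\alpha_+$, and $p$ kills every basis element of action $<\alpha_--N\delta$. So the identity of $C_0$ factors through $V^I$. Filtering $V^I$ by action, we get
$$
\dim H(C_0)\le\dim H(V^I)\le\sum_{\alpha\in I}\dim H(V^{\{\alpha\}}).
$$
As $\delta>0$, the differential of $V^{\{\alpha\}}$ is induced by $d_A\oplus\del_N$. The summand coming from $A$ is acyclic. Hence $\dim H(V^{\{\alpha\}})$ is at most the number of basis elements of $C_N$ of action $\alpha$.
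\end{proof}

\section{Floer cylinders and $C^0$ estimates}\label{sec:C0}

We consider paths $(G^s,J^s)_{s\in\R}$ of $b$-admissible pairs which are independent of $s$ near each of $\pm\infty$. A set of such paths is \emph{bounded} if one compact set serves for all of them in Definition \ref{defn:admissible}, and they satisfy uniform $C^\infty$ bounds on that set, including in the variable $s$. A \emph{Floer cylinder} is a solution $u:\R\times S^1\to W$ of
\begin{equation}\label{eq:floer}
\del_su+J_t^s(u)\big(\del_tu-X_{G_t^s}(u)\big)=0
\end{equation}
which converges to orbits $\gamma_\pm$ of $G^{\pm\infty}$ as $s\to\pm\infty$. Its energy is
\begin{equation}\label{eq:energy}
E(u)=\iint\omega(\del_su,J_t^s\del_su)=\CA(\gamma_-)-\CA(\gamma_+)+\iint(\del_sG_t^s)(u).
\end{equation}

\begin{prop}\label{prop:C0}
For a bounded set of paths of $b$-admissible pairs, all Floer cylinders with $E(u)\le bL$ lie in one compact subset of $W$.
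\end{prop}

\begin{proof}
Choose $r_+\ge1$ above the common compact set. Write $u=(a,w)$ with $a=\log r\circ u$, and let $\pi:TM\to\xi$ be the projection along $R_\lambda$. Where $r\le b$ or $r\ge r_+$, the slope $h'$ is locally constant and \eqref{eq:floer} reads
\begin{equation}\label{eq:ends}
\lambda(\del_tw)=\del_sa+\beta(t)h',\qquad\lambda(\del_sw)=-\del_ta,\qquad\pi\del_tw=J_\lambda\pi\del_sw.
\end{equation}
In these regions it follows that
\begin{equation}\label{eq:laplace}
\Delta a=d\lambda(\del_sw,\del_tw)=|\pi\del_tw|^2\ge0,
\end{equation}
and that the energy density is $e^a(|\nabla a|^2+\Delta a)$. The asymptotic orbits lie in $\{b<r<r_+\}$. So the maximum principle gives $r\circ u\le r_+$, and it remains to bound $a$ from below.

\smallskip
\emph{Step 1: the Hofer energy below level $b$.}
For a regular value $y<\log b$ of $a$, the domain $Z_y=\{a\le y\}$ is compact. For every smooth $\varphi:\R\to\R$ the divergence theorem gives
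$$
\int_{Z_y}\big(\varphi'(a)|\nabla a|^2+\varphi(a)\Delta a\big)=\varphi(y)\int_{\del Z_y}|\nabla a|.
$$
Taking $\varphi=\exp$ shows that the last integral is at most $e^{-y}bL$. Letting $y\uparrow\log b$, we obtain
\begin{equation}\label{eq:hofer}
\int_{\{a<\log b\}}\big(\varphi'(a)|\nabla a|^2+\varphi(a)\Delta a\big)\le L
\end{equation}
for every smooth nondecreasing $\varphi:\R\to[0,1]$.

\smallskip
\emph{Step 2: $|du|$ is uniformly bounded in the cylindrical metric.}
Suppose not. The Hamiltonian vector fields are uniformly bounded in this metric. The usual rescaling argument then gives cylinders $u_n=(a_n,w_n)$ and points $z_n$, such that suitable rescalings of $u_n$ about $z_n$ have derivative of norm $1$ at the origin and at most $2$ on discs exhausting $\C$. The Hamiltonian term tends to zero under this rescaling. After passing to a subsequence, there are two cases.

If $a_n(z_n)\to-\infty$, translate the target by $-a_n(z_n)$. A subsequence converges to a nonconstant $J_\lambda$-holomorphic plane. By \eqref{eq:hofer} its Hofer energy is at most $L<T$. This contradicts Theorem \ref{thm:hofer}.

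If $a_n(z_n)$ is bounded, a subsequence converges to a nonconstant $J$-holomorphic plane of finite $\omega$-area in $\{r\le r_+\}$. Here $J$ is compatible and equals $J_\lambda$ outside a compact set. Measure lengths with $\omega(\cdot,J\cdot)$. Then $\theta$ is bounded on $\{r\le r_+\}$, since its norm is $\sqrt r$ where $J=J_\lambda$. If $l(\rho)$ is the length of the image of the circle of radius $\rho$, then finite area implies $\int_1^\infty l(\rho)^2\,d\rho/\rho<\infty$. So $l(\rho_n)\to0$ for some $\rho_n\to\infty$. By Stokes' theorem the plane has zero area, which is a contradiction.

\smallskip
\emph{Step 3: $a$ is uniformly bounded below.}
Suppose that $\min a_n\to-\infty$. Translate $s$ so that the minimum is attained on $\{s=0\}$, and subtract the minimum from $a_n$. By Step 2 and elliptic regularity, a subsequence converges to a solution $(a,w)$ of \eqref{eq:ends}, with $h'=\eps$, on all of $\R\times S^1$. Its derivatives of every order are bounded, $a\ge0$, and $\iint\Delta a\le L$ by \eqref{eq:hofer}.

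The mean $\bar a(s)=\int a(s,t)\,dt$ is nonnegative and convex, with $\int\bar a''\le L$. Hence $\bar a'(-\infty)\le0\le\bar a'(+\infty)$, and so $\bar a'(+\infty)\in[0,L]$. By \eqref{eq:laplace} there are $s_n\to+\infty$ with $\int|\pi\del_tw(s_n,t)|^2dt\to0$. A subsequence of the loops $w(s_n,\cdot)$ converges in $C^1$ to a loop $\gamma$ everywhere tangent to $\R R_\lambda$. By \eqref{eq:ends},
$$
\tau:=\int\gamma^*\lambda=\bar a'(+\infty)+\eps\in[\eps,L+\eps].
$$
Thus $\phi^\tau(\gamma(0))=\gamma(0)$ with $0<\tau<T$. This contradicts the definition of $T$.
\end{proof}

\section{Energy estimates and completion of the proof}\label{sec:proof}

\subsection{Continuation maps below the threshold}

Call a $b$-admissible pair $(G,J)$ \emph{regular} if the orbits of $G$ are nondegenerate and the Floer cylinders of the constant path are cut out transversally. All orbits lie in a compact subset of $\{r>b\}$, so regularity can be achieved by a $C^\infty$-small $b$-admissible perturbation.

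For a regular pair let $C(G)$ be the filtered space spanned by the finitely many orbits. The \emph{drop} from an orbit $x$ to an orbit $y$ is $\CA(x)-\CA(y)$. If this drop is at most $bL$, let $\langle\del x,y\rangle$ be the number modulo $2$ of Floer cylinders of index one from $x$ to $y$, up to translation. This number is finite by Proposition \ref{prop:C0} and Theorem \ref{thm:floer}. For larger drops put $\langle\del x,y\rangle=0$. We call $\del$ the \emph{differential truncated at $bL$}. It satisfies $v(\del)\ge0$, but its square need not vanish.

\begin{lem}\label{lem:continuation}
Let $b\ge b'$. Let $(G,J)$ and $(G',J')$ be regular pairs which are $b$-admissible and $b'$-admissible respectively, with differentials $\del$ and $\del'$ truncated at $bL$ and $b'L$. Suppose that
\begin{equation}\label{eq:close}
\int_0^1\max(G_t'-G_t)\,dt<0,\qquad\int_0^1\min(G_t'-G_t)\,dt>-\delta.
\end{equation}
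Then there is a $(\delta,b'L-2\delta)$-equivalence from $(C(G),\del)$ to $(C(G'),\del')$.
\end{lem}

\begin{proof}
We use paths of $b'$-admissible pairs with $G^s=G+\nu(s)(G'-G)$ and $0\le\nu\le1$. For $f$ the function $\nu$ increases from $0$ to $1$, and for $f'$ it decreases from $1$ to $0$. For $k$ we use the usual one-parameter family joining $\nu\equiv0$ to the broken concatenation of these two paths; each $\nu$ in it first increases and then decreases. For $k'$ we exchange the roles of $G$ and $G'$.

By \eqref{eq:close}, the last term of \eqref{eq:energy} is bounded above by a negative constant for $f$, and by a constant less than $\delta$ for all these paths. We make the paths and the families regular by perturbations small enough to preserve these bounds. It suffices to perturb over a compact subset of $\{r>b'\}$, because every cylinder enters each neighborhood of its asymptotic orbits. The resulting set of paths is bounded.

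Every cylinder under consideration now satisfies $0\le E(u)\le\text{drop}+\delta$. So its drop is at least $-\delta$, and for $f$ it is nonnegative. If the drop is at most $b'L-\delta$, Proposition \ref{prop:C0} applies. For such drops define the matrix entries of $f,f',k,k'$ by counting rigid solutions, and set all other entries equal to zero. This gives the required bounds on $v$.

Now fix two orbits with drop less than $b'L-2\delta$. The one-dimensional moduli spaces between them consist of cylinders lying in a compact set. By Theorem \ref{thm:floer} they are compactified by once-broken solutions. Both pieces of a broken solution have drop at least $-\delta$, and hence both have drop less than $b'L-\delta$. So neither piece has been discarded by a truncation. Counting boundary points modulo $2$ shows that the two sides of each relation in \eqref{eq:identities} have the same matrix entry for these two orbits.
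\end{proof}

\subsection{Proof of Theorem \ref{thm:reduced}}

Fix $\kappa$ with
$$
\ell<\kappa<\min\{\ell+m,\ (1-\eps)L\}.
$$
For an integer $N$ and $0\le j\le N$ put
$$
c_j=1-\frac j{N+11},\qquad b_j=(1-\eps)c_j,\qquad\delta=\frac\kappa{N+11}.
$$
Take $N$ so large that Proposition \ref{prop:orbits} applies to $c_N=11/(N+11)$. Since
$$
m+\ell-N\delta-c_N\ell=m-(\kappa-\ell)(1-c_N)>0,
$$
there is $\rho>0$ such that
$$
I:=[m+\ell-\rho-N\delta,\ m+\ell+\rho]\subset\big(c_N\ell,\ m+(1-\eps)L\big).
$$

By Lemma \ref{lem:family}(1) we can choose regular $b_j$-admissible perturbations $(G_j,J_j)$ of $(G^{c_j},J_\lambda)$. Let $C_j=C(G_j)$, with differential $\del_j$ truncated at $b_jL$. If the perturbations are small enough, the following three statements hold.

\smallskip
(a) \emph{All actions in $C_0$ lie in $[m+\ell-\rho,m+\ell+\rho]$, $\del_0^2=0$, and $H(C_0,\del_0)\cong H_*(M;\Z_2)$.}
By Lemma \ref{lem:family}(3), the orbits of $G_0$ lie near $\{r_*\}\times M$ and have action near $m+\ell$. The cylinders between them therefore have small energy, and none is discarded. Theorem \ref{thm:pozniak} now applies.

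\smallskip
(b) \emph{For $1\le j\le N$ there is a $\big(\delta,(N-j+9)\delta\big)$-equivalence from $C_{j-1}$ to $C_j$.}
Since $(c_{j-1}-c_j)\ell<\delta$, Lemma \ref{lem:family}(2) gives \eqref{eq:close} for $G_{j-1}$ and $G_j$. Lemma \ref{lem:continuation} provides an equivalence with threshold
$$
b_jL-2\delta>\kappa c_j-2\delta=(N-j+9)\delta.
$$

\smallskip
(c) \emph{The number of orbits of $G_N$ with action in $I$ is at most the number of translated pairs of $\psi$ with $-\eps<\eta<L$.}
By Proposition \ref{prop:orbits} and the hypothesis of the theorem, this bound holds for $G^{c_N}$, and the orbits of $G^{c_N}$ with action in $I$ are nondegenerate. As the perturbation tends to zero, orbits of $G_N$ with action in the compact interval $I$ can accumulate only on these orbits. By the implicit function theorem there is only one orbit of $G_N$ near each of them.

\smallskip
By (a), (b) and Proposition \ref{prop:algebra}, $G_N$ has at least $\dim H_*(M;\Z_2)$ orbits with action in $I$. Together with (c), this proves Theorem \ref{thm:reduced}, and hence Theorem \ref{thm:main}. \qed

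\appendix

\section{Recollection of the classical results used}\label{sec:recollection}

\begin{thm}[{Hofer \cite[Theorem 31]{hofer}; see also \cite[Section 5]{behwz}}]\label{thm:hofer}
Let $u:\C\to W$ be a nonconstant $J_\lambda$-holomorphic map. Suppose that its Hofer energy
$$
\sup_\varphi\int_\C u^*d(\varphi(a)\lambda)
$$
is finite, where $\varphi$ runs over the smooth nondecreasing functions $\R\to[0,1]$. Then $\lambda$ has a closed Reeb orbit whose period is at most this energy.
\end{thm}

This holds in every dimension and for every contact form on a closed manifold. For a holomorphic map the integrand is the one in \eqref{eq:hofer}.

\begin{thm}[Floer; see \cite{fhs,salamon,audin-damian}]\label{thm:floer}
Consider Floer cylinders in an exact symplectic manifold, for a constant path (modulo translation), for a path, or for a one-parameter family of paths, where the asymptotic Hamiltonians are nondegenerate. For generic data the moduli spaces are manifolds of the expected dimensions. Suppose that all solutions between two given orbits have bounded energy and lie in one compact set. Then:
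\begin{enumerate}
\item the zero-dimensional part of their moduli space is finite;
\item the one-dimensional part has a compactification whose boundary consists of the once-broken solutions with rigid pieces and, for a family, the rigid solutions at the two ends of the family.
\end{enumerate}
At an end of a family given by a constant path, the rigid solutions are the $s$-independent ones. At an end given by a broken concatenation of two paths, they are the matching pairs of rigid solutions for the two paths.
\end{thm}

\begin{thm}[{Po\'zniak \cite[Theorem 3.4.11, Corollary 3.5.4]{pozniak}; see also \cite[Section 5.2]{bps}}]\label{thm:pozniak}
Let $\Sigma$ be a closed Morse--Bott manifold of constant orbits of a Hamiltonian $G$ with time-one map $\Phi$, so that $T\Sigma=\ker(d\Phi-1)$ along $\Sigma$. Let $J$ be a compatible almost complex structure. For every sufficiently small regular perturbation of $(G,J)$, the orbits near $\Sigma$ and the Floer cylinders of small energy between them form a chain complex, the local Floer complex of $\Sigma$. Its homology is isomorphic to $H_*(\Sigma;\Z_2)$.
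\end{thm}

\end{document}
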